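\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\YY}{{\mathcal Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[A short proof of a Torelli theorem]
{A short proof of the Torelli theorem for the marked quadrangle
singularities and bimodal series}
\author{Claude}
\date{Autonomous unpublished manuscript}


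\begin{abstract}
Gauss and Hertling proved in \cite{GH18} that the marked quadrangle
singularities and the marked singularities in the eight bimodal series
are determined by their Brieskorn lattices. This completed the Torelli
theorem for modality at most two. They also described the moduli spaces,
some of which have infinitely many components. We give a short proof of
these results. It starts from eight nonisolated singularities. A
perturbation produces a cycle of spheres near the singular curve. These
spheres span a root lattice, which controls the automorphisms of the
Milnor lattice. Their periods give the period maps of the series, and
they give enough boundary information on the quadrangle families to
conclude by an area count.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{c1}

\subsection{Earlier work}\label{c1.1}
Hertling conjectured in \cite{He93} that the Brieskorn lattice, together
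with the topological data, determines an isolated hypersurface
singularity up to right equivalence. He proved this for many families,
among them the quadrangle singularities. A stronger conjecture for marked
singularities was formulated in \cite{He11}. It was proved in
\cite{He11} and \cite{GH17} for the simple, the unimodal and the
exceptional bimodal singularities.

The other bimodal singularities form six quadrangle families and eight
series. Gauss and Hertling settled them in \cite{GH18}, which contains
the only earlier proof known to us. There the Milnor lattices are
calculated from eight Coxeter-Dynkin diagrams. Their automorphisms are
studied with cyclic monodromy modules, Pell equations and explicit
generators of five arithmetic triangle groups. The period maps are
calculated with Newton filtrations and hypergeometric equations. The
proof below needs none of these calculations.

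\subsection{Notions and results}\label{c1.2}
A {\it singularity} is a holomorphic function germ $f$ with an isolated
critical point at $0$ and $f(0)=0$. Its Milnor lattice $Ml(f)$ carries the
Seifert form $L$. Fix a singularity $f_0$ and put
$G_\Z:=\Aut(Ml(f_0),L)$. A {\it marked singularity} is a pair
$(f,\pm\rho)$, where $f$ can be joined to $f_0$ by a $\mu$-constant
family and $\rho:(Ml(f),L)\to(Ml(f_0),L)$ is an isomorphism. If the sign
of $\rho$ is kept, the pair is {\it strongly marked}.

Up to coordinate changes, these pairs form moduli spaces $M_\mu^{mar}$
and $M_\mu^{smar}$ \cite[Theorem 4.3]{He11}. We use their reduced complex
structures. The group $G_\Z$ acts on both. The stabilizers of the
components through $(f_0,\pm\id)$ and $(f_0,\id)$ are called $G^{mar}$ and
$G^{smar}$. Transporting the Brieskorn lattice of $f$ with $\rho$ gives a
holomorphic and $G_\Z$-equivariant period map
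$$BL:M_\mu^{mar}\to D_{BL}$$
to the classifying space of \cite{He99}. The marked Torelli conjecture
says that $BL$ is injective. It implies the unmarked one, which says the
same for the induced map between the quotients by $G_\Z$.

The series are $W^\sharp_{1,p}$, $S^\sharp_{1,p}$, $U_{1,p}$, $E_{3,p}$,
$Z_{1,p}$, $Q_{2,p}$, $W_{1,p}$, $S_{1,p}$ with $p\geq1$. They come with
the numbers $m=12,10,9,18,14,12,12,10$. We prove the following theorem,
which is due to Gauss and Hertling \cite[Theorems 9.1 and 10.1]{GH18}.

\begin{theorem}\label{t1.1}
Let $f_0$ be a quadrangle singularity or a member of a bimodal series, in
any number of variables.

(a) $BL$ is injective.

(b) The moduli space and the group $G^{mar}$ are as follows.
$$\begin{array}{l|l|l}
 & M_\mu^{mar} & G^{mar}\\ \hline
\textup{quadrangle singularities} &
 (\textup{disk}-\textup{discrete set})\times\C & G_\Z\\
\textup{series, }m\nmid p & \C^*\times\C & G_\Z\\
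\textup{series, }m\mid p & \textup{infinitely many copies of }\C^*\times\C
 & \textup{finite}
\end{array}$$

(c) If $f_0$ has multiplicity $\geq3$, then $-\id\notin G^{smar}$.
\end{theorem}

As in \cite{GH18}, part (a) and the results of \cite{He11} and \cite{GH17}
on the other families give the full statement \cite[Theorem 1.2]{GH18}.

\begin{corollary}\label{t1.2}
The marked and the unmarked Torelli conjecture hold in modality $\leq2$.
\end{corollary}

\subsection{Structure of the paper}\label{c1.3}
{\bf Sections \ref{c2} and \ref{c3}} contain elementary tools on lattices
and on Fuchsian groups. {\bf Section \ref{c4}} recalls Arnold's normal
forms and the spectral numbers.

{\bf Section \ref{c5}} is the heart of the proof. It constructs two
cycles $\gamma$ and $\delta$ and estimates their periods, for all eight
series at once and also for $p=0$. {\bf Section \ref{c6}} deduces what we
need to know about $G_\Z$. It contains the main case distinction, which
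concerns a definite lattice of rank at most two.

{\bf Section \ref{c7}} recalls the Brieskorn lattice.
{\bf Section \ref{c8}} proves theorem \ref{t1.1} for the series.
{\bf Section \ref{c9}} proves it for the quadrangle singularities. Their
six moduli curves have eight cusps in total, and these are the cases
$p=0$ of the eight series.

The proof of theorem \ref{t1.1} uses no statement proved in \cite{GH18}
and no earlier Torelli theorem. But it owes several ideas to
\cite{He93} and \cite{GH18}: the splitting of the Milnor lattice into two
orthogonal parts (our $A$ and $B$ play the roles of $\widetilde B_1$ and
$B_2$ in \cite{GH18}), the shape of the period map of a series, and the
use of the higher residue pairing and of the transversal monodromy.
Studying a series through a nonisolated singularity goes back to Iomdin
\cite{Io74} and Siersma \cite{Si90}. We also use Pinkham's
compactification \cite{Pi77}, discriminant groups as in \cite{Ni80}, and
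Arnold's description of functions with a reflection symmetry \cite{Ar78}.
The extension of a period map over collisions of points is in the spirit
of \cite{DM86}.

\section{$\Z$-lattices with Seifert form and a cycle of roots}\label{c2}

\noindent
Let $\Lambda$ be a lattice with a unimodular bilinear form $L$. Define
the monodromy $M$ and the even symmetric form $I$ by
\begin{equation}\label{2.1}
L(Ma,b)=-L(b,a),\qquad I(a,b)=-L(a,b)-L(b,a)=L((M-1)a,b).
\end{equation}
These are the relations in the Milnor lattice of a surface singularity
\cite[I.2.3]{AGV88}. The automorphism $M$ lies in the center of
$G_\Z:=\Aut(\Lambda,L)$. We assume that $1$ is not an eigenvalue of $M$.

Call a sublattice $X$ {\it regular} if it is $M$-invariant and $I|_X$ is
nondegenerate. By \eqref{2.1}, its $I$-orthogonal complement $X^\perp$ is
then also its left and right $L$-orthogonal complement. Write $v_X$ for
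the orthogonal projection of $v$ to $X_\Q$, and $\chi_X$ for the
characteristic polynomial of $M|_X$. Put
$$X^\vee:=\{v\in X_\Q\mid L(v,X)\subset\Z\},\quad D(X):=X^\vee/X,\quad
d(X):=|D(X)|=\Bigl|\frac{\det I|_X}{\chi_X(1)}\Bigr|.$$

\begin{lemma}\label{t2.1}
Let $X$ be regular.

(a) If $X$ is primitive, then $X^\vee$ is the projection of $\Lambda$, and
$D(X)\cong D(X^\perp)$ as $\Z[M]$-modules.

(b) If $Y\subset X$ is regular and of finite index, then $X/Y$ and
$Y^\vee/X^\vee$ are dual finite modules, and $d(Y)=[X:Y]^2d(X)$.

(c) $d(X)\cdot|\chi_X(-1)|$ is a square.
\end{lemma}

{\bf Proof:}
(a) Each linear form $X\to\Z$ extends to $\Lambda$, so it is $L(v,\cdot)$
for some $v\in\Lambda$. This gives the first claim. Both modules are then
isomorphic to $\Lambda/(X\oplus X^\perp)$.

(b) The duality is given by $L$ modulo $\Z$.

(c) The form $L((1+M)a,b)=L(a,b)-L(b,a)$ is skew-symmetric, so its
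determinant on $X$ is a square. \hfill$\Box$

\begin{lemma}\label{t2.2}
Let $r\in\{1,2\}$, $N\geq5$, $n:=rN\geq7$ and $\xi:=e^{2\pi i/n}$.
Suppose that $\delta\in\Lambda$ satisfies
\begin{equation}\label{2.2}
\begin{gathered}
M^N\delta=(-1)^{r-1}\delta,\qquad I(\delta,\delta)=-2,\qquad
I(\delta,M\delta)=1,\\
I(\delta,M^j\delta)=0\quad\textup{for }2\leq j\leq N-2.
\end{gathered}
\end{equation}
Put $B:=\sum_j\Z\cdot M^j\delta$.

(a) $(B,-I)$ is a root lattice. If $r=1$, it has type $A_{N-1}$ and
$\chi_B=(t^N-1)/(t-1)$. If $r=2$, it has type $D_N$ and $\chi_B=t^N+1$.
It is primitive, and $d(B)=r$.

(b) The map $M_B$ which is $M$ on $B$ and $\id$ on $B^\perp$ lies in
$G_\Z$.

(c) Let $Y\supset B$ be a regular negative definite sublattice on which
$\xi$ is a simple eigenvalue of $M$. If $g\in G_\Z$ preserves $Y$, then
$g|_B=\pm M^j|_B$ for some $j$.
\end{lemma}

{\bf Proof:}
(a) Let $e_0,\ldots,e_{N-1}$ be the standard basis of the Euclidean
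lattice $\Z^N$, and put $e_{j+N}:=(-1)^{r-1}e_j$. The vectors
$e_{j+1}-e_j$ with $0\leq j<N$ have the same Gram matrix as the vectors
$M^j\delta$ with the form $-I$. For $r=2$ they are independent. For $r=1$
the only relation is that their sum vanishes, and the sum of the
$M^j\delta$ vanishes too, because it is $M$-invariant. So we can identify
$M^j\delta$ with $e_{j+1}-e_j$, and $M$ with the shift. This gives the
type and $\chi_B$, and $d(B)$ is $N/N$ or $4/2$. As $d(B)$ is squarefree,
$B$ is primitive by lemma \ref{t2.1} (b).

(b) For $v\in\Lambda$ write $v_B=\sum_{j=0}^{N-1}v_je_j=(M-1)w$ with
$w\in B_\Q$. Then
\begin{equation}\label{2.3}
v_j=I(w,M^{j-1}\delta)=L(v,M^{j-1}\delta)\in\Z.
\end{equation}
Hence $M_Bv-v=(M-1)v_B\in(M-1)\Z^N=B$.

(c) The linear form $\ell(v):=\sum_jv_j\xi^j$ on $Y$ satisfies
$\ell\circ M=\xi\ell$, and this determines it up to a factor. As $g|_Y$
has finite order,
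$$|\ell(g\delta)|=|\ell(\delta)|=|\xi-1|\in(0,1).$$
By \eqref{2.3}, $(g\delta)_B$ is an integer vector. Its square length is
at most $2$, because $Y$ is definite. The value of $|\ell|$ excludes $0$
and $\pm e_j$. So its square length is $2$, and $g\delta=(g\delta)_B$.
This vector has the form $e_i-e_j$ with $i,j\in\Z$: for $r=1$ its
coordinates have sum zero, and for $r=2$ we have $-e_j=e_{j+N}$. Now
$|\xi^i-\xi^j|=|\xi-1|$ gives $i-j\equiv\pm1\bmod n$. So $\pm g\delta$
lies in the $M$-orbit of $\delta$. \hfill$\Box$

\section{An area count for Fuchsian groups}\label{c3}

\noindent
Let $\Gamma$ be a discrete group of automorphisms of a disk $\HH$. For a
point $y$ of the Riemann surface $\HH/\Gamma$, let $e(y)$ be the order of
the stabilizer of a point above it.

Give the points $x\in\P^1$ weights $e(x)$ which are $1$ except at three
points. There they shall be $(2,3,k)$ with $k\geq7$, or $(2,k,k)$ with
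$k\in\{10,12\}$. Call the points of weight $k$ {\it cusps}.

\begin{lemma}\label{t3.1}
Let $\PP:\P^1\to\HH/\Gamma$ be a nonconstant holomorphic map with the
following properties.
\begin{itemize}
\item[(i)] $\nu(x):=\deg_x\PP\cdot e(x)/e(\PP(x))$ is an integer for
all $x$.
\item[(ii)] At each cusp, $\deg_x\PP=1$ and $e(\PP(x))=k$.
\item[(iii)] Different cusps have different images.
\end{itemize}
Then $\PP$ is an isomorphism, and $e(\PP(x))=e(x)$ and $\nu(x)=1$ for
all $x$.
\end{lemma}

{\bf Proof:}
$\HH/\Gamma$ is the image of $\P^1$, so it is a sphere. Its hyperbolic
area, divided by $2\pi$, is $a:=-2+\sum_y(1-1/e(y))>0$. Thus at least
three $e(y)$ exceed $1$. One of them is $k$. If there are exactly three,
the other two are not both $2$, and $a\geq\frac16-\frac1k$. If there are
more, even $a\geq\frac12-\frac1k$. The Riemann-Hurwitz formula and (i)
give
$$-2+\sum_x\Bigl(1-\frac1{e(x)}\Bigr)
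=a\cdot\deg\PP+\sum_x\frac{\nu(x)-1}{e(x)}
\geq\Bigl(\frac16-\frac1k\Bigr)\deg\PP.$$
For $(2,3,k)$ this means $\deg\PP=1$. For $(2,k,k)$ the left hand side is
$\frac12-\frac2k$, so $\deg\PP\leq4$. In this case consider the fiber
through a cusp. Any other point in it is not a cusp, by (iii), and so has
local degree $\geq k/2\geq5$, by (i). Hence there is no other point, and
(ii) gives $\deg\PP=1$.

Now $e(\PP(x))$ divides $e(x)$. Three of the $e(y)$ exceed $1$, and $2$
and $3$ are prime. With (ii) this gives equality everywhere.
\hfill$\Box$

\section{Review on the bimodal series}\label{c4}

\noindent
We work with surface singularities. Section \ref{c7} explains why this is
enough. We drop the indices from the names of the series. Arnold's normal
forms are
\begin{equation}\label{4.1}
f_t=F+(t_1+t_2y)\cdot u,\qquad t=(t_1,t_2)\in T:=\C^*\times\C,
\end{equation}
with the following data. Where two monomials $u$ are listed, they belong
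to $p=2q-1$ and $p=2q$. The $\Phi_j$ are the cyclotomic polynomials.
{\small
\begin{equation}\label{4.2}
\begin{array}{l|l|l|c|c|c|c|l}
 & F & u & (w_x,w_z) & m & r & (a_0,b_0) & \chi_R\\ \hline
W^\sharp & (x^2+y^3)^2+z^2 & xy^{4+q},\ x^2y^{3+q} & (3,6)&12&1&(i,0)&1\\
S^\sharp & z(x^2+y^3+yz) & xy^{3+q},\ x^2y^{2+q} & (3,4)&10&1&(i,0)&\Phi_2\\
U & x(x^2+y^3+z^2) & y^{1+q}z^2,\ y^{3+q}z & (3,3)&9&1&(0,i)&1\\
E & x^3+x^2y^3+z^2 & y^{9+p} & (6,9)&18&2&(0,0)&\Phi_2\\
Z & x^3y+x^2y^3+z^2 & y^{7+p} & (4,7)&14&2&(0,0)&\Phi_2^2\\
Q & x^3+x^2y^2+yz^2 & y^{6+p} & (4,5)&12&2&(0,0)&\Phi_3\Phi_4\\
W & x^4+x^2y^3+z^2 & y^{6+p} & (3,6)&12&2&(0,0)&\Phi_2\Phi_3\Phi_6\\
S & x^2z+x^2y^2+yz^2 & y^{5+p} & (3,4)&10&2&(0,0)&\Phi_2\Phi_5
\end{array}
\end{equation}}%
We also allow $p=0$. Then $T:=\{0<|t_1|\ll1,\ t_2=0\}$, and $f_t$ is a
quasihomogeneous quadrangle singularity (see section \ref{c9}). Put
$$n:=m+rp,\qquad N:=n/r,\qquad\zeta:=e^{2\pi i/m},\qquad
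\xi:=e^{2\pi i/n},\qquad\omega_0:=dx\wedge dy\wedge dz.$$

Let $c\in\C^*$ act by $c*(x,y,z):=(c^{w_x}x,c^2y,c^{w_z}z)$. Then $F$, $u$
and $\omega_0$ have the degrees $m$, $n$ and $m-1$. Therefore
\begin{equation}\label{4.3}
f_t(c*(x,y,z))=c^mf_{c*t}(x,y,z),\qquad c*t:=(c^{rp}t_1,c^{rp+2}t_2).
\end{equation}
One reads off from the table that the critical locus of $F$ is the
closure of the orbit of $(a_0,1,b_0)$, that $F(a,1,b)$ has a
nondegenerate critical point at $(a_0,b_0)$, and that
$u_0:=u(a_0,1,b_0)\neq0$.

For $r=2$ let $\sigma$ be the action of $-1\in\C^*$. It changes the sign
of exactly one coordinate, and $f_t\circ\sigma=f_t$. For the series $U$
put $\sigma(x,y,z):=(x,y,-z)$. Then $f_t\circ\sigma=f_{\pm t}$.

\begin{theorem}\label{t4.1}
(a) \cite[15.1]{AGV85} For $p\geq1$ the family \eqref{4.1} is
$\mu$-constant. Each singularity in its $\mu$-homotopy class is right
equivalent to some $f_t$.

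(b) \cite[13.3.4]{AGV88} Let $p\geq0$. The spectral numbers of $f_t$ lie
in $(0,1)$, except for $-\frac1m$ and $1+\frac1m$, which occur once each.
The monodromy has the characteristic polynomial
$\Phi_m\cdot\chi_R\cdot\chi_B$, with $\chi_R$ as in \eqref{4.2} and
$\chi_B$ as in lemma \ref{t2.2} (a).
\end{theorem}

The Milnor lattices form a local system on $T$ \cite[Theorem 2.2]{He11}.
On the universal covering $\widetilde T$ we identify them with one lattice
$\Lambda$. The {\it transversal monodromy} $M_T\in G_\Z$ is the transport
along a positive loop of $t_1$ around $0$. The element of $G_\Z$ induced
by $\sigma$ is also called $\sigma$. For $U$ it is defined up to a power
of $M_T$.

\section{Two cycles and their periods}\label{c5}

\noindent
For a holomorphic $3$-form $\omega$ and $v\in\Lambda$, let $[\omega](v)$
be the integral of $\omega/df_t$ over the cycle $v$ in $f_t^{-1}(\tau)$.
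It is a multivalued function of $t$ and $\tau$. In this section all limits
are taken as follows, with bounded arguments:
$$\tau\to0\textup{ and }t\textup{ fixed, if }p\geq1;\qquad
t_1\to0\textup{ and }\tau\textup{ fixed, if }p=0.$$
The sign $\sim$ means that the quotient tends to $1$.

\begin{theorem}\label{t5.1}
Let $p\geq0$. There are $\gamma,\delta\in\Lambda$ with the following
properties.

(a) $\delta$ satisfies \eqref{2.2}, and $I(\gamma,M^j\delta)=0$ for
all $j$.

(b) $M_T\gamma=\gamma$ and $M_T\delta=M^{-1}\delta$.

(c) With nonzero constants $c_0,c_1,c_2$ which do not depend on $t$,
$$[\omega_0](\gamma)\sim c_0\,\tau^{-1/m},\qquad
[\omega_0](\delta)\sim c_1\,(\tau/t_1)^{-1/n},\qquad
[y\omega_0](\delta)\sim c_2\,(\tau/t_1)^{1/n}.$$

(d) If $r=2$, then $\sigma\delta=-\delta$. For the series $U$,
$\sigma\delta=M^j\delta$ for some $j$.
\end{theorem}

{\bf Proof: Step 1: The spheres $\delta_j$.}
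Near the singular curve of $F$ use the chart
$$(x,y,z)=s*(a,1,b),\qquad s\in\C^*,\quad(a,b)\textup{ close to }
(a_0,b_0).$$
It is injective if $r=1$, and two-to-one if $r=2$. In this chart
\begin{gather*}
f_t=s^mG_\varepsilon(a,b),\qquad
\omega_0=-2s^{m-2}\,ds\wedge da\wedge db,\\
\textup{where}\quad G_\varepsilon:=F(a,1,b)+\varepsilon\,u(a,1,b),\qquad
\varepsilon=(t_1+t_2s^2)s^{rp}.
\end{gather*}
For small $\varepsilon$, the Morse lemma with parameters gives coordinates
$a',b'$ with
$$G_\varepsilon=\beta(\varepsilon)+a'^2+b'^2,\qquad
\beta(\varepsilon)=u_0\varepsilon+O(\varepsilon^2).$$
So the fiber $f_t=\tau$ has the equation
\begin{equation}\label{5.1}
a'^2+b'^2=h(s):=\tau s^{-m}-\beta(\varepsilon).
\end{equation}
Put $s_*:=(\tau/u_0t_1)^{1/n}$. On the annulus $\frac12<|s/s_*|<2$, both
$\varepsilon$ and $h$ are $O(t_1s_*^{rp})$ and tend to $0$, and
$$s^mh(s)=\tau\cdot\bigl(1-(s/s_*)^n+o(1)\bigr).$$
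Hence $h$ has $n$ simple zeros $s_j\sim\xi^js_*$ there, $j\in\Z/n\Z$.

Above $s$, the surface \eqref{5.1} contains the oriented circle
$\vartheta\mapsto\sqrt{h(s)}\,(\cos\vartheta,\sin\vartheta)$. The integral
of $da\wedge db/dG_\varepsilon$ over it tends to a constant $J\neq0$. This
property characterizes its orientation. The circles above the segment
from $s_j$ to $s_{j+1}$ sweep out an oriented sphere $\delta_j$. It is a
deformation retract of the part of \eqref{5.1} above the segment, so it
does not matter which Morse coordinates are used to draw it. For
$p\geq1$ the spheres shrink to $0$, so they lie in the Milnor fiber. For
$p=0$ the whole fiber is a Milnor fiber. All estimates are locally uniform
in the fixed parameters, so we obtain classes $\delta_j\in\Lambda$. Put
$\delta:=\delta_0$.

A loop of $\tau$ multiplies $s_*$ by $\xi$, and a loop of $t_1$ multiplies
it by $\xi^{-1}$. Therefore $M\delta_j=\delta_{j+1}$ and
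$M_T\delta_j=\delta_{j-1}$. For $l\in\{0,1\}$,
$$[y^l\omega_0](\delta)\sim\pm2J\int_{s_0}^{s_1}s^{2l-2}\,ds
\sim\pm2J\,\frac{\xi^{2l-1}-1}{2l-1}\,s_*^{2l-1}.$$
This proves (b) and (c) for $\delta$.

\medskip
{\bf Step 2: Symmetries and intersection numbers.}
Let $r=2$. Then $\sigma$ has two lifts to the chart. One is $s\mapsto-s$,
and it shows $\sigma\delta_0=\delta_N$. The other fixes $s$ and is a
reflection in $(a,b)$. It preserves $G_\varepsilon$ and changes the sign
of $da\wedge db$, so it reverses the circles. Hence
$\sigma\delta=M^N\delta=-\delta$.

For $U$, the map $\sigma$ is $(s,a,b)\mapsto(-s,-a,b)$. It changes the
sign of $da\wedge db$, and also that of $G_\varepsilon=s^{-9}f_t$. So it
respects the orientations of the circles. It also respects the cyclic
order of the $s_j$. This proves (d).

Above a neighborhood of two consecutive segments, \eqref{5.1} is the
standard model of the Milnor fiber of $A_2$. There $\delta_0$, $\delta_1$
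and $\delta_0+\delta_1$ are represented by spheres above arcs and have
self-intersection $-2$. So $I(\delta_0,\delta_1)=1$. For $2\leq j\leq N-2$
the spheres $\delta_0$ and $\delta_j$ are disjoint. Thus \eqref{2.2}
holds.

\medskip
{\bf Step 3: The cycle $\gamma$.}
We claim that $\omega_0/dF$ is not exact on the smooth surface $F=1$.
Compactify this surface to $\{F=w^m\}\subset\P(w_x,2,w_z,1)$. Locally the
compactification is a finite quotient of a slice of its affine cone. Such
a slice is smooth or has the $A_{m-1}$-singularity $F(a,1,b)=w^m$. The
weights have sum $m$. So, by adjunction, $\omega_0/dF$ extends to a
holomorphic form on the smooth part of each slice. It is therefore square
integrable, and it extends to a holomorphic $2$-form on a resolution. By
the Hodge decomposition, its class is not a combination of classes of
curves at infinity. These classes span the kernel of the restriction to
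$H^2(\{F=1\},\C)$. The claim follows.

Choose a compact cycle $\gamma_0$ in $F=1$ with period $c_0\neq0$. For $t$
near $0\in\C^2$ it deforms to a cycle $\gamma_t$ in $f_t=1$. Put
$c:=\tau^{1/m}$. Then $c*t\to0$, and by \eqref{4.3}
$$\gamma:=c*\gamma_{c*t}$$
is a cycle in $f_t=\tau$. It is univalued in $t$, and its period is
$\sim c_0c^{-1}$. On $\gamma$ we have $y=O(c^2)$, while on $\delta_j$ we
have $|y|\geq|s_*|^2/4$. As $c/s_*\to0$, the cycles are disjoint.
\hfill$\Box$

\bigskip
Let $B$ be the root lattice of lemma \ref{t2.2}, and put
\begin{equation}\label{5.2}
A:=B^\perp,\qquad P:=A\cap\ker\Phi_m(M),\qquad R:=A\cap P^\perp.
\end{equation}
These lattices are regular and primitive, and $d(A)=r$ by lemma
\ref{t2.1} (a). By theorem \ref{t4.1} (b), $\chi_P=\Phi_m$, and $\chi_R$
is the polynomial in table \eqref{4.2}. So $P_\Q$ is a one-dimensional
vector space over $\Q(\zeta)$, with $M$ acting as $\zeta$.

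\begin{corollary}\label{t5.2}
(a) $M$ has finite order.

(b) $P$ has signature $(2,\rank P-2)$, and $P^\perp$ is negative definite.

(c) $\gamma_P\neq0$. The map $M_T$ is $\id$ on $P$ and $M^{-1}$ on $B$.
\end{corollary}

{\bf Proof:}
(a) A nontrivial Jordan block gives two spectral numbers with difference
$1$ \cite{St77}. So its eigenvalue would be $\zeta^{\pm1}$. But these
eigenvalues occur at most once in each summand of
$\Lambda_\Q=A_\Q\oplus B_\Q$.

(b) By (a), Steenbrink's Hodge structure \cite{St77} is pure of weight
$2$. The form $I$ is positive on $H^{2,0}\oplus H^{0,2}$ and negative on
$H^{1,1}$. By theorem \ref{t4.1} (b), $H^{2,0}\oplus H^{0,2}$ is a plane
with the eigenvalues $\zeta^{\pm1}$. Thus $I$ has signature $(2,\mu-2)$,
and $(P\oplus B)_\R$ contains a positive plane. As $B$ is negative
definite, $P_\R$ contains one.

(c) If $\gamma_P=0$, then $\chi_R(M)\gamma=0$. Theorem \ref{t5.1} (c)
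would give $c_0\,\chi_R(\zeta^{-1})=0$, which is false. By theorem
\ref{t5.1} (b), $M_T$ is $M^{-1}$ on $B$. So it preserves $A$ and $P$, and
it fixes $\gamma_P$, which generates $P_\Q$ over $\Q(\zeta)$.
\hfill$\Box$

\section{The group $G_\Z$ and the stabilizer of $P$}\label{c6}

\begin{theorem}\label{t6.1}
Let $p\geq0$ and $G_P:=\{g\in G_\Z\mid g(P)=P\}$.

(a) Each $g\in G_P$ acts on $P$ as $\pm M^i$ and on $B$ as $\pm M^j$, for
some $i,j$ and some signs.

(b) If $g\in G_\Z$ is the identity on $P\oplus B$, then $g=\id$, or $r=2$
and $g=-\sigma$. In particular $G_P$ is finite.

(c) $M_T^n=\id$.

(d) If $m\nmid p$, then $G_\Z=G_P$. If $m\mid p$, then $G_\Z$ is infinite.
\end{theorem}

{\bf Proof:}
(a) On $P$ the map $g$ is the multiplication with an algebraic integer in
$\Q(\zeta)$. All its conjugates have absolute value $1$, because $g$
preserves $I$. By Kronecker's theorem it is a root of unity, so it is
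$\pm\zeta^i$. For $B$ apply lemma \ref{t2.2} (c) with $Y=P^\perp$. Here
$\chi_R(\xi)\neq0$ because $n\geq9$.

\medskip
(b) The map $g$ preserves the definite lattice $R$. We split $R_\Q$ into
two parts and treat them in turn.

{\bf Step 1: The lattices $R'$ and $R''$.}
If $r=1$, put $R'':=0$. If $r=2$, let $R''$ be the fixed lattice of
$\sigma$, and let $w\in\{x,z\}$ be the coordinate whose sign is changed by
$\sigma$. Write $f_t=\bar f(w^2,\ldots)$. The germ $\bar f$ is smooth for
$E$ and $Z$. For $Q$, $W$, $S$ it is, with $\bar w=w^2$ and up to the
summand $(t_1+t_2y)u$,
$$x^3+x^2y^2+y\bar w,\qquad\bar w^2+\bar wy^3+z^2,\qquad
\bar w(z+y^2)+yz^2.$$
So it has type $A_l$ with $l=2,5,4$. Its Milnor fiber is the quotient of
that of $f_t$ by $\sigma$. Hence $R''=0$ for $E$ and $Z$, and
$\chi_{R''}=(t^{l+1}-1)/(t-1)$ for $Q,W,S$. This shows $R''\perp P$.
Theorem \ref{t5.1} (d) shows $R''\perp B$. Thus $R''\subset R$.

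For $Q,W,S$, the deformation $\bar f(w^2-\varepsilon,\ldots)$ has two
$A_l$-singularities on its zero fiber, and $\sigma$ exchanges them. Their
Milnor lattices $K,\sigma K\subset\Lambda$ are orthogonal. The sum
$K\oplus\sigma K$ is primitive, because it is generated by part of a
distinguished basis. As $R''$ has rank $l$, we get
\begin{equation}\label{6.1}
R''=(1+\sigma)K.
\end{equation}
So $(R'',-I)$ is the root lattice $A_l$ with the form multiplied by $2$.

Let $R'$ be the orthogonal complement of $R''$ in $R$. Table \eqref{4.2}
gives
$$\begin{array}{c|c|c|c|c}
\textup{series} & W^\sharp,\ U,\ W & S^\sharp,\ E,\ S & Q & Z\\ \hline
\chi_{R'} & 1 & \Phi_2 & \Phi_4 & \Phi_2^2
\end{array}$$
The polynomials $\chi_{R'}$ and $\chi_{R''}$ are coprime, so $g$ preserves
$R'$ and $R''$.

\medskip
{\bf Step 2: $g$ is the identity on $R'$.}
Suppose that it is not.

Consider first $S^\sharp,E,S$ and $Q$. For $v\in\Lambda$ put
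$v':=v-\sigma v$ if $r=2$, and $v':=2v$ if $r=1$. Then $v'$ has no
component in $R''_\Q$, and $2(g-1)v_{R'}=gv'-v'\in\Lambda$. By lemma
\ref{t2.1} (a),
$$2(g-1)(R')^\vee\subset R'.$$
On $R'$ the map $g$ is $-1$ or a rotation of order $4$. So the determinant
of $2(g-1)$ on $R'$ is up to sign a power of $2$. Therefore $d(R')$ is a
power of $2$. We show that this is impossible.

{\it The cases $S^\sharp,E,S$.} Let $X$ be the orthogonal complement of
$R'$ in $A$. Then $\chi_X$ is $\Phi_{10}$, $\Phi_{18}$, $\Phi_{10}\Phi_5$,
so $\chi_X(-1)$ is $5,3,5$. By lemma \ref{t2.1} (b) and (c), $d(R')$
equals $r\cdot\chi_X(-1)$ up to a rational square. So it is not a power
of $2$.

{\it The case $Q$.} Put $Y:=B\oplus R'\oplus R''$. It has finite index in
$P^\perp$. We have $d(B)=2$, and $d(R'')=12/3=4$ by \eqref{6.1}. So $D(Y)$
is a $2$-group. As a $\Z[M]$-module it has exactly one nontrivial
composition factor, namely $D(R'')\cong\F_4$, on which $M$ has order $3$.
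The dual modules $P^\perp/Y$ and $Y^\vee/(P^\perp)^\vee$ contain this
factor equally often, so they do not contain it. Hence it occurs once in
$D(P^\perp)\cong D(P)$.

As $\Phi_{12}(1)=1$, the map $M-1$ is invertible on $P$ and on $P^\vee$.
So $D(P)$ has no trivial factor, $D(P)\cong\F_4$, and $P^\vee$ is also the
dual lattice for $I$. The even lattice $(P,I)$ has signature $(2,2)$.
Milgram's formula \cite[Appendix 4]{MH73} says
$$\sum_{v\in D(P)}e^{\pi iI(v,v)}
=\sqrt{|D(P)|}\cdot e^{2\pi i(2-2)/8}=2.$$
But $M$ permutes the three nonzero classes cyclically, so the sum is
$1+3c$ with $|c|=1$. This is a contradiction.

{\it The case $Z$.} Here $R=R'$, and $L=-\frac12I$ is positive definite on
$R$. Let $C\subset R$ be the orthogonal complement of the fixed lattice of
$g$ in $\Lambda$. It has rank $1$ or $2$. From
$(g-1)C^\vee=(g-1)\Lambda\subset C$ we get $d(C)\leq2^{\rank C}$. A
positive binary form of determinant $d$ has minimum at most $\sqrt{4d/3}$.
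So for both ranks there is $v\in C-\{0\}$ with $L(v,v)<3$.

On the other hand, $f_t-z^2$ defines a plane curve of multiplicity $4$,
with branches $C_i$. Its Milnor lattice is $\Lambda$, with Seifert form
$-L$ and monodromy $-M$. Hence $\ker(M+1)$ is generated by the boundary
circles $l_i$ of its Milnor fiber. They satisfy $\sum l_i=0$, and for
$i\neq j$ the linking number $-L(l_i,l_j)$ is the intersection number
$C_i\cdot C_j$ (see \cite{Ka96} or \cite[section 2]{GH17}). For
$v=\sum v_il_i$ this gives
$$L(v,v)=\sum_{i<j}(C_i\cdot C_j)(v_i-v_j)^2.$$
As $v\neq0$, the $v_i$ are not all equal. Separate the branches with
maximal $v_i$ from the others. This gives two curves whose multiplicities
have sum $4$, so their intersection number is at least $3$. Thus
$L(v,v)\geq3$, a contradiction.

\medskip
{\bf Step 3: $g=\pm\id$ on $R''$.}
By step 2, $g$ is the identity on $(R'')^\perp$. If $R''=0$, we are done.
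Otherwise let $e\in K$ be a root and $v:=e+\sigma e$. As $g$ fixes
$e-\sigma e$,
$$gv-v=2(ge-e)\in2R''.$$
By \eqref{6.1}, $v$ and $gv$ are shortest vectors of $R''$. The triangle
inequality leaves only $gv=\pm v$. The sign is the same for all simple
roots, because the Dynkin diagram $A_l$ is connected. So $g=\id$ or
$g=-\sigma$.

\medskip
(c) By corollary \ref{t5.2} (c), $M_BM_T$ is the identity on $P\oplus B$.
By (b), its order divides $r$, and so it divides $n$. The maps $M_B$ and
$M_T$ commute, and $M_B^n=\id$.

\medskip
(d) $\Phi_m$ divides $\chi_B$ if and only if $m\mid p$. If $m\nmid p$,
then $P=\ker\Phi_m(M)$, and $G_\Z$ preserves it. If $m\mid p$, the kernel
of $\Phi_m(M)$ in $\Lambda_\Q$ is a plane over $\Q(\zeta)$. On it, $I$ is
the trace of a hermitian form. This form is indefinite at one place, by
corollary \ref{t5.2} (b). Let its special unitary group act trivially on
the orthogonal complement. It is a semisimple $\Q$-subgroup of
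$\Aut(\Lambda_\Q,L)$, and its real points have the noncompact factor
$SU(1,1)$. An arithmetic subgroup of a semisimple group has finite
covolume \cite{BHC62}. So the stabilizer of $\Lambda$ in this group is
infinite. \hfill$\Box$

\section{Review on Brieskorn lattices and marked singularities}\label{c7}

\noindent
Let $f$ be a surface singularity in one of our $\mu$-homotopy classes,
with Milnor lattice $\Lambda$. Let $I^\vee$ be the form on
$\Hom(\Lambda,\C)$ dual to $I$. Denote by $V^{>\beta}$ the space of
convergent series
$$v=\sum_{\alpha>\beta}v_\alpha\tau^\alpha,\qquad
v_\alpha\in\Hom(\Lambda,\C),\qquad
v_\alpha\circ M=e^{2\pi i\alpha}v_\alpha.$$
No exponent is an integer. The sum of the terms with $\alpha<0$ is the
{\it polar part} of $v$. As $M$ has finite order, the periods $[\omega]$
are such series. They form the {\it Brieskorn lattice}
$H''\subset V^{>-1}$, which contains $V^{>\beta}$ for large $\beta$. On
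$V^{>-1}$ define
$$\langle v,w\rangle:=\sum_\alpha\alpha\cdot I^\vee(v_\alpha,w_{-\alpha}).$$
The next theorem is classical. See \cite{Br70}, \cite[Part III]{AGV88}
and \cite[ch.~10]{He02}.

\begin{theorem}\label{t7.1}
(a) Consider the elements of $H''$ without exponents less than $\alpha$.
Their coefficients $v_\alpha$ form a space whose dimension is the number
of spectral numbers in $\alpha-\Z_{\geq0}$. For $\alpha=-1/m$ this space
is the line $H^{2,0}$, on which $I^\vee(v,\bar v)$ is positive.

(b) $\partial_\tau[h\omega_0]\in H''$ if and only if $h$ lies in the
Jacobi ideal of $f$.

(c) In a holomorphic $\mu$-constant family, the coefficients of $[\omega]$
are holomorphic in the parameters $t_j$, and
$\partial_{t_j}[\omega]=-\partial_\tau[(\partial_{t_j}f_t)\,\omega]$.

(d) $\langle H'',H''\rangle=0$.
\end{theorem}

Part (d) is the vanishing on $H''$ of the coefficient of
$\partial_\tau^{-2}$ in K.~Saito's higher residue pairing \cite{Sa83}, in
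the description of \cite[ch.~10]{He02}.

\begin{lemma}\label{t7.2}
Let $v\in H''$ have the polar part $\psi\neq0$, and put
$\kappa:=\langle\psi,v-\psi\rangle$. Then
$$H''=\{c\psi+w\mid c\in\C,\ w\in V^{>0},\
\langle\psi,w\rangle=c\kappa\}.$$
So knowing $H''$ is the same as knowing $(\psi,\kappa)$ up to
$(\psi,\kappa)\mapsto(c\psi,c^2\kappa)$, $c\in\C^*$.
\end{lemma}

{\bf Proof:}
By theorems \ref{t7.1} (a) and \ref{t4.1} (b), $H''\cap V^{>0}$ has
codimension one both in $H''$ and in $V^{>0}$. By theorem \ref{t7.1} (d),
it lies in the kernel of the nonzero linear form
$\langle\psi,\cdot\rangle$ on $V^{>0}$. So it equals this kernel.
\hfill$\Box$

\bigskip
Two general facts reduce theorem \ref{t1.1} to statements on surface
singularities.

First, adding a square of a new variable changes neither $G_\Z$ nor
$M_\mu^{mar}$ nor $G^{mar}$ \cite[Theorem 4.4 (e)]{He11}. By the
Thom-Sebastiani formula (\cite[Lemma 8.7]{SS85},
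\cite[Theorem 6.4]{BH17}), it changes the Brieskorn lattice by the
injective termwise substitution
$\tau^\alpha\mapsto\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+3/2)}
\tau^{\alpha+1/2}$. So parts (a) and (b) of theorem \ref{t1.1} do not
depend on the number of variables.

Second, choose the number of variables so that the multiplicity is
$\geq3$. Then
\begin{equation}\label{7.1}
M_\mu^{smar}\to M_\mu^{mar}
\end{equation}
is a double covering with deck transformation $-\id$
\cite[Theorem 4.4 (e)]{He11}. Part (c) says that this covering is trivial.
We will deduce it from $M_T^n=\id$. This identity also holds for the
curve singularities, since adding $z^2$ does not change $M_T$.

\section{The period map and the Torelli theorem for the bimodal series}
\label{c8}

\noindent
Let $p\geq1$, and take a member of \eqref{4.1} as reference singularity.
Because of $M_T^n=\id$, the marked family on $\widetilde T$ descends to
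the covering $T^{cov}\cong\C^*\times\C$ of $T$ with the coordinates
$(t_1^{1/n},t_2)$. Let $\YY$ be the image of the resulting holomorphic map
$T^{cov}\to M_\mu^{mar}$.

\begin{theorem}\label{t8.1}
(a) $\YY$ is a component of $M_\mu^{mar}$, and $T^{cov}\to\YY$ is an
isomorphism.

(b) $G^{mar}=G_P$, and the components of $M_\mu^{mar}$ correspond to
$G_\Z/G_P$.

(c) $BL$ is injective.

(d) The covering \eqref{7.1} is trivial.
\end{theorem}

Together with theorem \ref{t6.1} (b) and (d), this is theorem \ref{t1.1}
for the series. The proof follows after two lemmas.

\begin{lemma}\label{t8.2}
The pair $(\psi,\kappa)$ of $[\omega_0]\in H''(f_t)$ is
\begin{equation}\label{8.1}
\psi=\theta\,\tau^{-1/m}+t_1^{1/n}\,\eta\,\tau^{-1/n},\qquad
\kappa=c_3\,\frac{t_2}{t_1}+\kappa|_{t_2=0}.
\end{equation}
Here $\theta$, $\eta$ and $c_3$ are nonzero and independent of $t$, and
$\Lambda\cap\ker\theta=P^\perp$.
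\end{lemma}

{\bf Proof:}
$\Lambda_\Q$ is spanned by $R$ and the $M$-orbits of $\gamma$ and
$\delta$. All exponents of $[\omega_0]$ are $\geq-1/m$. On $A$ they lie in
$\frac1m\Z$, and on $B$ they lie in $\frac1n\Z$. So $\psi$ vanishes on
$R$, and theorem \ref{t5.1} (c) gives
$$\psi(\gamma)=c_0\tau^{-1/m},\qquad
\psi(\delta)=c_1t_1^{1/n}\tau^{-1/n}.$$
This is the formula for $\psi$. The form $\theta$ vanishes on $B\oplus R$.
It is injective on $P$, because $P_\Q$ is an irreducible module.

The polar part of $[y\omega_0]$ is a multiple of $\psi$. It vanishes on
$\delta$ by theorem \ref{t5.1} (c), so it is zero. Hence
$\langle\psi,[y\omega_0]\rangle=0$ for all $t$, by lemma \ref{t7.2}. The
eigenvalues $\xi^{\pm1}$ of $M$ are simple. So, again by theorem
\ref{t5.1} (c), the coefficient of $\tau^{1/n}$ in $[y\omega_0]$ is
$t_1^{-1/n}\eta'$ with a constant $\eta'\neq0$, and
$I^\vee(\eta,\eta')\neq0$. Theorem \ref{t7.1} (c) gives
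$\partial_{t_2}[\omega_0]=\partial_{t_1}[y\omega_0]$. Therefore
$$\partial_{t_2}\kappa=\langle\psi,\partial_{t_1}[y\omega_0]\rangle
=-\langle\partial_{t_1}\psi,[y\omega_0]\rangle
=\frac{I^\vee(\eta,\eta')}{n^2\,t_1}.$$
\hfill$\Box$

\begin{lemma}\label{t8.3}
The stabilizers in $G_\Z$ of the line $\C\theta$ and of the set $\YY$ are
both equal to $G_P$.
\end{lemma}

{\bf Proof:}
The line $\C\theta$ and the lattice $P$ determine each other. This gives
the first claim. By \eqref{8.1}, the stabilizer $G_\YY$ of $\YY$ preserves
$\C\theta$, so $G_\YY\subset G_P$.

The group $G_\YY$ contains $-\id$ and $M_T$. Consider a linear coordinate
change which permutes the $f_t$ by an automorphism of $T$, and lift this
automorphism to $\widetilde T$. The induced element of $G_\Z$ is
independent of $t$ by continuity, so it lies in $G_\YY$. This applies to
$\sigma$. It also applies to the action of $\zeta\in\C^*$, which induces
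$M$, as one sees by moving $c$ in \eqref{4.3} along the unit circle from
$1$ to $\zeta$.

Write elements of $G_P$ as pairs of their restrictions to $P$ and $B$.
Then $G_\YY$ contains $(-1,-1)$, $(M,M)$ and $(1,M^{-1})$. It also
contains $(-1,1)$. For even $m$ this is $(M^{m/2},1)$. For the series $U$,
the identity $\sigma^*\omega_0=-\omega_0$ gives
$\theta\circ\sigma=-\theta$, so $\sigma=(-1,M^j)$ by theorem \ref{t5.1}
(d). Thus $G_\YY$ realizes all pairs allowed by theorem \ref{t6.1} (a). By
theorem \ref{t6.1} (b), it contains the kernel of the restriction to
$P\oplus B$. So $G_\YY=G_P$. \hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t8.1}:}
By theorem \ref{t4.1} (a), $M_\mu^{mar}$ is the union of the connected
sets $g\YY$, $g\in G_\Z$. Assign to each marked singularity its line
$H^{2,0}$. This map is continuous and factors through $BL$. On $g\YY$ it
has the constant value $\C\cdot\theta\circ g^{-1}$. By lemma \ref{t8.3},
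its fibers are exactly the sets $g\YY$, and they correspond to
$G_\Z/G_P$. There are only countably many of them, so they are the
components. Different components have disjoint images under $BL$.

By lemma \ref{t7.2} and \eqref{8.1}, the Brieskorn lattice determines
first $t_1^{1/n}$ and then $t_2$, and it does so holomorphically. This
proves (a), (b) and (c). Finally, $M_T^n=\id$ shows that the family on
$T^{cov}$ is even strongly marked. This gives a section of \eqref{7.1}
over $\YY$, and hence over all $g\YY$. \hfill$\Box$

\section{The period map and the Torelli theorem for the quadrangle
singularities}\label{c9}

\noindent
The quadrangle singularities are the semiquasihomogeneous singularities
with the following principal parts $f_\lambda$, where
$\lambda=(\lambda_1,\lambda_2)$ and $\Delta(\lambda)\neq0$. The weights of
$x,y,z$ are those in table \eqref{4.2}.
\begin{equation}\label{9.1}
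\begin{array}{l|l|l|c|c}
 & f_\lambda & \Delta & \deg\lambda & \textup{type}\\ \hline
E_{3,0} & x^3+\lambda_1xy^6+\lambda_2y^9+z^2 &
 4\lambda_1^3+27\lambda_2^2 & (2,3) & (2,3,18)\\
Z_{1,0} & x^3y+\lambda_1xy^5+\lambda_2y^7+z^2 &
 4\lambda_1^3+27\lambda_2^2 & (2,3) & (2,3,14)\\
Q_{2,0} & x^3+\lambda_1xy^4+\lambda_2y^6+yz^2 &
 4\lambda_1^3+27\lambda_2^2 & (2,3) & (2,3,12)\\
U_{1,0} & x^3+\lambda_1xz^2+\lambda_2z^3+y^3z &
 4\lambda_1^3+27\lambda_2^2 & (2,3) & (2,3,18)\\
W_{1,0} & x^4+\lambda_1x^2y^3+\lambda_2y^6+z^2 &
 \lambda_2(\lambda_1^2-4\lambda_2) & (1,2) & (2,12,12)\\
S_{1,0} & x^2z+yz^2+\lambda_1y^3z+\lambda_2y^5 &
 \lambda_2(\lambda_1^2-4\lambda_2) & (1,2) & (2,10,10)
\end{array}
\end{equation}
The first four lines arise from \cite[15.1]{AGV85} by removing the
quadratic term of a cubic. For $U_{1,0}$ one first takes the coefficient
of $y^3$ as the new coordinate $z$.

The Hessian has degree $m+2$ and spans the socle of the Jacobi algebra.
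There is nothing in degree $1$, so by duality nothing in degree $m+1$. By
\cite[12.6]{AGV85}, each quadrangle singularity is therefore right
equivalent to some
\begin{equation}\label{9.2}
f_{\lambda,t_2}:=f_\lambda+t_2\cdot\Hess(f_\lambda),\qquad t_2\in\C.
\end{equation}

Let $\C^*$ act on $\lambda$ with the degrees in \eqref{9.1}. For each
$c\in\C^*$ there is a diagonal coordinate change $\varphi_c$ with
$f_\lambda\circ\varphi_c=f_{c\cdot\lambda}$ for all $\lambda$. Put
$\P^1:=(\C^2-\{0\})/\C^*$ and $k:=\operatorname{lcm}(2,m)$. The zeros of
$\Delta$ in $\P^1$ are the {\it cusps} and get the weight $k$. Any other
point gets as weight the order of its isotropy group in $\C^*$. This gives
the last column of \eqref{9.1}.

The eight families $F+t_1u$ with $p=0$ approach the eight cusps. Bringing
them into the form \eqref{9.1} gives
{\small
$$\begin{array}{c|c|c|c|c|c}
 & E,\ Z,\ Q & W & W^\sharp & S & S^\sharp\\ \hline
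\lambda & (-\frac13,\frac2{27}+t_1) & (1,t_1) & (2+t_1,1) & (-2,1+t_1)
 & (1-2t_1,\,t_1^2-t_1)
\end{array}$$}%
In these cases $t_1$ is a local coordinate at the cusp. For $U$ the
coefficient of $y^3$ is $z'=x+t_1z$, and the cubic $x^3+xz^2$ vanishes
where $t_1z/z'$ is $1$ or $t_1/(t_1\pm i)$. So $\Delta/\lambda_1^3$ has a
zero of order $2$ at $t_1=0$. In all cases, a local coordinate $q$ at the
cusp satisfies
\begin{equation}\label{9.3}
q\sim\textup{const}\cdot t_1^{k/m},\qquad\textup{const}\neq0.
\end{equation}

Fix one of the six families, with reference lattice $\Lambda$. Put
$$\EE:=\{v\in\Hom(\Lambda,\C)\mid v\circ M=\zeta^{-1}v\}.$$
By corollary \ref{t5.2} (b), $I^\vee(v,\bar v)$ has signature $(1,1)$ on
$\EE$. The positive lines form a disk $\HH$. Let $\Gamma$ be the image of
$G_\Z$ in $\Aut(\HH)$. It is discrete, because $\Aut(\Lambda,I)$ acts
properly discontinuously on the space of positive planes in $\Lambda_\R$.

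\begin{theorem}\label{t9.1}
(a) $\Gamma$ is a triangle group of the type given in \eqref{9.1}. The
kernel of $G_\Z\to\Gamma$ is $\{\pm M^j\mid j\in\Z\}$.

(b) $BL$ is injective.

(c) $M_\mu^{mar}\cong\HH^\circ\times\C$, where $\HH^\circ$ is $\HH$
without the elliptic points of order $k$. In particular $G^{mar}=G_\Z$.

(d) The covering \eqref{7.1} is trivial.
\end{theorem}

{\bf Proof: Step 1: The Brieskorn lattices.}
Identify the Milnor lattices of $f_{\lambda,t_2}$ and $f_\lambda$ along
the $t_2$-line. The coefficients of $[\omega_0]$ are entire functions of
$t_2$. By quasihomogeneity they satisfy
$v_\alpha(c^2t_2)=c^{m\alpha+1}v_\alpha(t_2)$. Therefore
$$[\omega_0]=\theta_\lambda\tau^{-1/m}+t_2\,\theta'_\lambda\tau^{1/m}
+t_2^2\,\theta''_\lambda\tau^{3/m}+\ldots$$
Apply theorem \ref{t7.1} (b) and (c) at $t_2=0$. They show
$\theta_\lambda\neq0$ and
$$\theta'_\lambda\tau^{1/m}=-\partial_\tau[\Hess(f_\lambda)\,\omega_0]
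\notin H''(f_\lambda).$$
So the pair of lemma \ref{t7.2} is
\begin{equation}\label{9.4}
\psi=\theta_\lambda\tau^{-1/m},\qquad\kappa=\kappa_\lambda\cdot t_2,\qquad
\kappa_\lambda:=\langle\psi,\theta'_\lambda\tau^{1/m}\rangle\neq0.
\end{equation}
With any marking, $\C\theta_\lambda$ is a point of $\HH$. We obtain a
holomorphic map $\PP$ from $\P^1-\{\textup{cusps}\}$ to $\HH/\Gamma$.

\medskip
{\bf Step 2: The cusps.}
At a cusp use $\gamma,\delta,P,B,R$ from section \ref{c5} with $p=0$. The
values $v(\gamma)$ and $v(\delta)$ are coordinates on $\EE$. The line
$v(\delta)=0$ is positive, and the line $v(\gamma)=0$ is orthogonal to it.
So $w:=v(\delta)/v(\gamma)$ identifies $\HH$ with a disk around $0$.

An element of $G_\Z$ which fixes the point $w=0$ preserves
$\Lambda\cap\ker v=P^\perp$. By theorem \ref{t6.1} (a), it multiplies $w$
by some $\pm\zeta^j$. Hence the order $k'$ of the stabilizer of this point
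in $\Gamma$ divides $k$. The function $w^{k'}$ is a local coordinate on
$\HH/\Gamma$. By theorem \ref{t5.1} (c) and \eqref{9.3}, the period point
satisfies
\begin{equation}\label{9.5}
w\sim\frac{c_1}{c_0}\,t_1^{1/m},\qquad\textup{so}\qquad
w^{k'}\sim\textup{const}\cdot q^{k'/k}.
\end{equation}
Thus $\PP$ is not constant and extends holomorphically over the cusp. So
$k'/k$ is an integer. This forces $k'=k$, and $\PP$ has local degree $1$
at the cusp.

The two cusps of $W_{1,0}$ or $S_{1,0}$ have different images, because
their lattices $P^\perp$ are not isomorphic. At the cusp with $r=1$ we
have $d(B)=1$. So $P^\perp=B\oplus R$ with $\rank R\leq1$, and its root
system has only components of type $A$. At the cusp with $r=2$, $P^\perp$
contains a root system $D_{m/2}$.

\medskip
{\bf Step 3: Proof of (a).}
A neighborhood of any other point $x\in\P^1$ is the quotient of a small
disk in the $\lambda$-plane by the isotropy group of order $e(x)$. On this
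disk $\PP$ lifts to $\HH$. The local degree of the lift is the number
$\nu(x)$ in lemma \ref{t3.1}, which is therefore an integer. So lemma
\ref{t3.1} applies. The map $\PP$ is an isomorphism, $\Gamma$ has the
stated type, and the local lifts are local isomorphisms.

Let $g\in G_\Z$ act trivially on $\HH$. Then it is a scalar on $\EE$, and
it lies in $G_P$ for any cusp. By theorem \ref{t6.1} (a), we can multiply
it with some $\pm M^j$ so that it becomes the identity on $B$. Then the
scalar is $1$, so it is the identity on $P$ too. By theorem \ref{t6.1}
(b), it is $\id$, or $r=2$ and it is $-\sigma$. For a quasihomogeneous
singularity the action of $\zeta\in\C^*$ induces $M$. So $\sigma=M^{m/2}$
in the second case. This proves (a).

\medskip
{\bf Step 4: Proof of (b).}
Let $g:Ml(f_{\lambda,t_2})\to Ml(f_{\lambda',t_2'})$ be an isomorphism
which respects the Seifert forms and the Brieskorn lattices. We have to
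show that $g$ or $-g$ is induced by a coordinate change. A diagonal
coordinate change $\varphi$ satisfies
$\Hess(f\circ\varphi)=(\det\varphi)^2\Hess(f)\circ\varphi$. So a diagonal
equivalence of two principal parts extends to the families \eqref{9.2} and
merely rescales $t_2$. We may compose $g$ with such maps and with $-\id$.

By \eqref{9.4} and the injectivity of $\PP$, we have
$\lambda'=c\cdot\lambda$ for some $c$. Using $\varphi_c$, we can assume
$\lambda'=\lambda$. Then $g$ fixes the point $\C\theta_\lambda\in\HH$. The
stabilizer of this point in $\Gamma$ has order $e(x)$, where $x$ is the
class of $\lambda$. The $e(x)$ elements $c$ of the isotropy group of
$\lambda$ give automorphisms $\varphi_c$ of $f_\lambda$. They induce
different elements of this stabilizer, because the local lift of $\PP$ is
injective and equivariant. So we can assume that $g$ acts trivially on
$\HH$.

By (a), $g=\pm M^j$. As $M$ is induced by a diagonal automorphism of
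$f_\lambda$, we can assume $g=\id$. Now \eqref{9.4} and lemma \ref{t7.2}
give $t_2=t_2'$.

\medskip
{\bf Step 5: Proof of (c) and (d).}
The pairs $(v\tau^{-1/m},\kappa)$ with $\C v\in\HH^\circ$, taken up to the
scaling in lemma \ref{t7.2}, form a holomorphic line bundle over
$\HH^\circ$. By \eqref{9.4} and step 3, $BL$ maps $M_\mu^{mar}$ onto its
total space, and the families \eqref{9.2} provide holomorphic local
inverses. By (b), it is an isomorphism. A line bundle on an open Riemann
surface is trivial. This proves (c).

The group $H_1(\HH^\circ,\Z)$ is generated by small loops around the
removed points. Up to the action of $G_\Z$, each of these points is the
point $w=0$ of a cusp. By \eqref{9.5}, the loop around it is obtained when
$t_1$ turns $m$ times around $0$ in the family $F+t_1u$. Along this loop a
strong marking changes by $M_T^m$, which is $\id$ by theorem \ref{t6.1}
(c). So the covering \eqref{7.1} is trivial. This finishes the proofs of
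theorem \ref{t9.1} and theorem \ref{t1.1}. \hfill$\Box$

\end{document}
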